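\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\tn}{tn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\ZZ}{\mathcal Z}

\begin{document}

\title[Chaos in magnetic billiards]{Magnetic billiards: chaos for all but finitely many weak magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study magnetic billiards in real-analytic convex tables on the plane, the sphere and the hyperbolic plane. The known rigidity theorems for this system exclude polynomial integrals, or a foliation of the phase space by invariant curves. Here we prove that the motion is chaotic. Suppose that the longest chords of the table are non-degenerate, and that the pair of curvatures at the ends of one of them avoids a certain universal proper analytic set. Then, whatever the rest of the boundary is, the topological entropy is positive for all but finitely many weak fields. The condition on the pair of curvatures holds automatically for centrally symmetric tables. For the proof we continue a separatrix beyond the range of weak fields, until the longest chord becomes a diameter of the Larmor circle. This leads to an explicit difference equation, which we study in the complex domain.
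\end{abstract}

\maketitle

\section{\bf Introduction and main results}

Let $\Omega$ be a convex domain in the Euclidean plane, on the unit sphere, or in the hyperbolic plane of curvature $-1$. Its boundary $\gamma$ is a real-analytic closed curve of geodesic curvature $k>0$. A charged particle in a constant magnetic field of magnitude $\beta\ge0$ travels in $\Omega$ along Larmor arcs, which have geodesic curvature $\beta$ and turn to the left, and it bounces elastically off $\gamma$. The field is called \emph{weak} if
\begin{equation}\label{weak}
0\le\beta<\min k.
\end{equation}
The collision map is then an area-preserving twist map of the phase cylinder.

This model goes back to Robnik and Berry \cite{RB}; see also \cite{BK}. Their computations show that a magnetic field creates chaotic regions even in an ellipse. The disc is the only integrable table known, and it is conjectured in \cite{BM,BMS} that there are no others.

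The conjecture has been approached from two sides. Bialy \cite{B} proved, in all three geometries, that only the disc has a phase cylinder entirely foliated by invariant curves in a weak field. Bialy and Mironov \cite{BM} showed that a non-circular planar table has no integral polynomial in the velocity, for all but finitely many weak fields. The method was carried over to curved surfaces in \cite{BM2}, and to strong fields by Bialy, Mironov and Shalom \cite{BMS}. For strong fields the exceptional magnitudes were recently removed in \cite{Bh}.

None of these theorems produces chaotic motion. The same is true of the rigidity theorems \cite{BM3,O} for ordinary billiards. Positive entropy is known for specially designed magnetic tables \cite{G}, and, when $\beta=0$, for perturbations of ellipses \cite{DR} and for generic analytic tables \cite{BFLS}. Our aim is to prove it for a \emph{given} table, with no small parameter and with no information on its global shape.

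We write $(\sn x,\cn x,\tn x)$ for $(x,1,x)$, $(\sin x,\cos x,\tan x)$ or $(\sinh x,\cosh x,\tanh x)$, according to the geometry. A \emph{diameter} of $\Omega$ is a chord of maximal length $D$. If $k_0,k_1$ are the curvatures of $\gamma$ at its ends, we put
\begin{equation}\label{a}
a_i=k_i\sn D-\cn D,\qquad i=0,1.
\end{equation}
In the plane $a_i=k_iD-1$. One always has $a_i>0$ and $a_0a_1\ge1$. The diameter is \emph{non-degenerate}, as a maximum of the length, exactly when $(a_0,a_1)$ lies in
$$\HH=\{(a_0,a_1):\ a_0,a_1>0,\ a_0a_1>1\}.$$
The circle of diameter $D$ has curvature
$$\beta_*=1/\tn(D/2),$$
and the inequality $a_i>1$ means that $k_i>\beta_*$.

\begin{example}
For a planar ellipse with semi-axes $A>B$ we have $a_0=a_1=2A^2/B^2-1>1$. For a disc, and for any table of constant width, all diameters are degenerate. They carry an invariant curve of $2$-periodic orbits in every weak field.
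\end{example}

Our main result is the following.

\begin{theorem}\label{main}
There is a closed proper real-analytic subset $\ZZ\subset\HH$, disjoint from the quadrant $\{a_0>1,\ a_1>1\}$, with the following property. Suppose that all diameters of $\Omega$ are non-degenerate and that $(a_0,a_1)\notin\ZZ$ for at least one of them. Then for all but finitely many weak fields $\beta$:
\begin{enumerate}
\item[(a)] there is $\eta>0$ such that the magnetic billiard has no rotational invariant curve with rotation number in $(\frac12,\frac12+\eta)$;
\item[(b)] the magnetic billiard has positive topological entropy.
\end{enumerate}
\end{theorem}

The set $\ZZ$ is nowhere dense, has measure zero, and is the same in the three geometries. The hypothesis involves only the curvatures at the ends of the diameters. The statement about the quadrant makes it explicit.

\begin{corollary}\label{sym}
The conclusions of Theorem \ref{main} hold in each of the following cases.
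\begin{enumerate}
\item All diameters are non-degenerate, and $k>\beta_*$ at both ends of one of them.
\item The table is centrally symmetric, and the absolute maxima of the distance from the center to $\gamma$ are non-degenerate.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{integral}
Under the hypotheses of Theorem \ref{main}, for all but finitely many weak fields the magnetic billiard has a horseshoe and has no non-constant real-analytic first integral. In particular, this holds for every sufficiently small $\beta>0$.
\end{corollary}

The proof has three steps. The $2$-periodic orbit along a diameter maximizes the action for every $\beta$. If its separatrix is not split for infinitely many weak fields, we show that it is not split for any $\beta<\beta_*$, although the arcs may then leave the table. Next, as $\beta\to\beta_*$, the two ends of the separatrix generate log-periodic oscillations which travel in opposite directions. Since they must coincide, both must vanish. Finally, the oscillation is determined by an explicit limit equation, and we show that it does not vanish by reaching a complex orbit with a real past and a purely imaginary future. The general idea of excluding a connection by complex continuation is due to Ushiki \cite{U}. His theorem concerns entire maps and does not apply to our multivalued equation.

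\begin{remark}
Theorem \ref{main} does not settle the whole problem. It says nothing about fields which are not weak, or about degenerate diameters. We do not know whether $\ZZ$ is empty, nor whether a non-zero exceptional field can occur. The value $\beta=0$ is exceptional for ellipses.
\end{remark}

\section{Preliminary notions and results}\label{S2}

From now on all diameters are assumed to be non-degenerate. In particular, there are finitely many of them.

\subsection{Larmor arcs}
Let $s$ be the counterclockwise arc length on $\gamma$, and let $L$ be the perimeter. For $0<s'-s<L$, let $\ell$ be the length of the geodesic chord from $\gamma(s)$ to $\gamma(s')$. Let $\theta,\theta'\in(0,\pi)$ be the angles between this oriented chord and $\gamma$ at its ends. We recall the standard formulas
\begin{equation}\label{chord}
\begin{aligned}
\partial_s\ell&=-\cos\theta,&\quad
\partial_s\theta&=\frac{\cn\ell}{\sn\ell}\sin\theta-k(s),&\quad
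\partial_s\theta'&=-\frac{\sin\theta}{\sn\ell},\\
\partial_{s'}\ell&=\cos\theta',&
\partial_{s'}\theta&=\frac{\sin\theta'}{\sn\ell},&
\partial_{s'}\theta'&=k(s')-\frac{\cn\ell}{\sn\ell}\sin\theta'.
\end{aligned}
\end{equation}
For $0\le\beta\le\beta_*$ every chord subtends a minor Larmor arc. Its angle $\chi\in[0,\pi/2]$ with the chord, and its angles $\delta,\delta'$ with $\gamma$, are given by
\begin{equation}\label{chi}
\sin\chi=\beta\tn(\ell/2),\qquad \delta=\theta-\chi,\qquad\delta'=\theta'-\chi.
\end{equation}
Since $d\chi=\tan\chi\,d\ell/\sn\ell$, we get
\begin{equation}\label{twist}
\partial_{s'}\delta=\frac{\sin\delta'}{\sn\ell\cos\chi},\qquad
\partial_s\delta'=-\frac{\sin\delta}{\sn\ell\cos\chi}.
\end{equation}
By a \emph{trajectory} we mean a sequence $(s_n)$ which satisfies the reflection law
\begin{equation}\label{law}
\delta'(s_{n-1},s_n)=\delta(s_n,s_{n+1})=:\delta_n.
\end{equation}
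We do not require the arcs to stay in $\Omega$. A chord is \emph{regular} if $\chi<\pi/2$ and $0<\delta,\delta'<\pi$. By \eqref{twist}, near a pair of regular chords the law \eqref{law} defines a local diffeomorphism $(s_{n-1},s_n)\mapsto(s_n,s_{n+1})$, analytic in the point and in $\beta$.

Let $F(\ell)$ be a primitive of $\cos\chi$. It is strictly increasing on $[0,D]$. Let $S(s,s')$ be the area between the chord and the arc $\gamma([s,s'])$. Then $dS=\tn(\ell/2)(\sin\theta'\,ds'-\sin\theta\,ds)$, so the action $A=F(\ell)+\beta S$ satisfies
\begin{equation}\label{action}
\begin{gathered}
dA=\cos\delta'\,ds'-\cos\delta\,ds,\\
A(s,s')+A(s',s+L)=2F(\ell)+\beta\operatorname{Area}\Omega.
\end{gathered}
\end{equation}

\begin{lemma}\label{range}
We have $\min k<\beta_*$. In a weak field all chords are regular, and the trajectories are exactly the orbits of the magnetic billiard.
\end{lemma}

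\begin{proof}
Fix a chord and increase $\beta$ from $0$. The arc stays in $\Omega$, transversal to $\gamma$ at its ends, until it touches $\gamma$ from inside, possibly at an end. At the point of tangency $k\le\beta$. At one end of a diameter we have $a_i>1$, that is, $k>\beta_*$. So the arc over this diameter leaves $\overline\Omega$ for $\beta=\beta_*$, and hence for some smaller $\beta$. This gives $\min k<\beta_*$.

In a weak field no tangency occurs. By \eqref{twist}, $\delta(s,\cdot)$ then increases from $0$ to $\pi$, so our arcs account for all inward directions.
\end{proof}

\subsection{Diameters}
Fix a diameter. Let $p_n$ be the parameters of its ends, with $p_n<p_{n+1}<p_{n+2}=p_n+L$, and extend $a_n$ with period $2$. A diameter is orthogonal to $\gamma$, so $(p_n)$ is a trajectory for every $\beta$. Put
$$x_n=\frac{s_n-p_n}{\sn D},\qquad \eps=\sqrt{1-\beta^2/\beta_*^2},\qquad K=\cos\chi,$$
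$$Q_n(x,x')=a_nx^2+a_{n+1}x'^2-2xx'.$$
For the chord $(x,x')=(x_n,x_{n+1})$, formulas \eqref{chord} give $D-\ell=\frac12Q_n\sn D+O_3$, and then \eqref{chi} gives
\begin{equation}\label{exp}
\begin{gathered}
\delta=K+x'-a_nx+O_2,\qquad \delta'=K+a_{n+1}x'-x+O_2,\\
K^2=\eps^2+(1-\eps^2)(Q_n+O_3).
\end{gathered}
\end{equation}
Here $O_3$ is analytic in $(x,x')$, $O_2$ is analytic in $(x,x',K)$, and the index is the order of vanishing at the origin.

If $\eps>0$, then $K$ has no linear terms, and the linearization of \eqref{law} is
\begin{equation}\label{lin}
x_{n+1}+x_{n-1}=2a_nx_n,
\end{equation}
independently of $\beta$. So $(p_n)$ is a hyperbolic $2$-periodic orbit. Its multiplier $\lambda>1$ satisfies $\lambda+\lambda^{-1}=4a_0a_1-2$. Each of the stable and unstable solutions of \eqref{lin} has constant sign.

\subsection{Connections}
Let $q_0$ be the first parameter after $p_0$ which is an end of a diameter, and let $(q_n)$ be the corresponding $2$-periodic trajectory. If the diameter is unique, then $q_n=p_{n+1}$.

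\begin{definition}
A \emph{connection} for $\beta\in[0,\beta_*]$ is a sequence of increasing homeomorphisms
$$g_n:(p_n,q_n)\to(p_{n+1},q_{n+1}),\qquad g_{n+2}(s+L)=g_n(s)+L,$$
such that every orbit $s_{n+1}=g_n(s_n)$ is a trajectory with regular chords and satisfies $s_{n+2}>s_n+L$.
\end{definition}

The orbits of a connection tend to $(p_n)$ in the past and to $(q_n)$ in the future. The next two propositions are proved in Section \ref{S4}.

\begin{proposition}\label{chaos}
If there is no connection for a weak field $\beta$, then statements {\rm(a)} and {\rm(b)} of Theorem \ref{main} hold for this field.
\end{proposition}

\begin{proposition}\label{cont}
\begin{enumerate}
\item If connections exist for $\beta_j\to\beta\in[0,\beta_*]$, then a subsequence converges locally uniformly to a locally bi-Lipschitz connection for $\beta$.
\item If connections exist for infinitely many weak fields, then they exist for all $\beta\in[0,\beta_*]$.
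\end{enumerate}
\end{proposition}

\section{The limit equation}\label{S3}

\subsection{Growing solutions}
Let $(a_0,a_1)\in\HH$. The leading terms of \eqref{exp} are
$$y_n^+=K_n+x'-a_nx,\qquad y_n^-=K_n+a_{n+1}x'-x,\qquad K_n=\sqrt{\eps^2+Q_n(x,x')}.$$
These functions of $(x,x')$ are convex, and
\begin{equation}\label{twist0}
\partial_{x'}y^+_n=y^-_n/K_n,\qquad\partial_xy_n^-=-y_n^+/K_n.
\end{equation}
The reflection law becomes $y^-_{n-1}(x_{n-1},x_n)=y^+_n(x_n,x_{n+1})=:y_n$, that is,
\begin{equation}\label{model}
x_{n+1}+x_{n-1}+K_n-K_{n-1}=2a_nx_n,\qquad K_n=K_n(x_n,x_{n+1}).
\end{equation}
We call \eqref{model} the \emph{limit equation} when $\eps=1$, and the \emph{homogeneous equation} when $\eps=0$. Neither has a non-zero $2$-periodic solution, since such a solution would satisfy \eqref{lin}.

A solution $(x_n)_{n\in\mathbb Z}$ is \emph{growing} if $0<x_n\le x_{n+2}$ for all $n$. For a growing solution,
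\begin{equation}\label{apriori0}
2y_n=K_{n-1}+K_n+x_{n+1}-x_{n-1}\ge K_{n-1}+K_n,\qquad x_{n\pm1}\le Cx_n,
\end{equation}
where $C$ is locally bounded on $\HH$. To see the second inequality, note that $K_n\ge K_{n-1}$ if $x_n$ is replaced by $0$. These functions are Lipschitz, so $K_n-K_{n-1}\ge-C'x_n$, and we apply \eqref{model}.

\begin{lemma}\label{ray}
Suppose that the limit equation has a growing solution. Then the homogeneous equation has exactly one growing solution up to scaling. It satisfies $x_{n+2}=\Lambda x_n$ with $\Lambda>1$. Its ratio $t_*=x_1/x_0$ is a fixed point, with multiplier $\Lambda^{-3}$, of the map $x_1/x_0\mapsto x_3/x_2$ defined by the homogeneous equation. Every growing solution of the limit equation satisfies
$$x_n\to\infty,\qquad x_{2j+1}/x_{2j}\to t_*.$$
\end{lemma}

We call this homogeneous solution the \emph{ray}.

\begin{proof}
Let $\eps=0$ and $t_n=x_{n+1}/x_n$. By convexity and \eqref{twist0}, the set of $t>0$ with $y_n^\pm(1,t)>0$ is an interval. On this interval both $y_n^+(1,t)$ and $y_n^-(1/t,1)$ increase. Hence $t_1$ and $t_2=T(t_0)$ are increasing analytic functions of $t_0$, defined on an interval.

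A fixed point of $T$ gives a solution with $x_{n+2}=\Lambda x_n$, where $\Lambda=t_0t_1\ne1$. By \eqref{twist0} the form $y^+y^-K^{-1}dx\wedge dx'$ is invariant. It is homogeneous of degree $3$, so $T'=\Lambda^{-3}$ at the fixed point. Thus every fixed point with $\Lambda>1$ is attracting. There is at most one such point. Otherwise there would be a non-attracting fixed point between two of them, whereas $t_0t_1$ increases with $t_0$.

For a growing homogeneous solution the sequence $t_{2j}$ is monotone. By \eqref{apriori0} it tends, as $j\to-\infty$, to a fixed point with $\Lambda\ge1$. This point is attracting, so the sequence is constant.

A growing solution of the limit equation cannot converge to a $2$-periodic one, so it tends to infinity. By \eqref{apriori0}, the sequences $(x_{2j+n}/x_{2j})_n$ have limit points as $j\to\infty$. Every limit point is a growing homogeneous solution. This proves the existence of the ray and the convergence.
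\end{proof}

The zero solution of the limit equation has linearization \eqref{lin}. We parametrize the positive branch of its unstable manifold by the linearizing parameter $u>0$, so that $x_{n+2}(u)=x_n(\lambda u)$. At first $x_n(u)$ is defined only for $n$ sufficiently negative.

\begin{proposition}\label{grow}
For all $(a_0,a_1)\in\HH$ and $u>0$, the sequence $x_n(u)$ extends to a growing solution of the limit equation. The extension is unique and is analytic in $(u,a_0,a_1)$.
\end{proposition}

The proof is given in Section \ref{S6}.

\subsection{An invariant at infinity}
Use the coordinates $t=x_1/x_0$ and $v=1/x_0$. Near $(t_*,0)$, two steps of the limit equation define a real-analytic map $(t,v)\mapsto(\hat t,\hat v)$, where $\hat t$ and $\hat v/v$ are functions of $(t,v^2)$. Since $\Lambda^{-2}\ne\Lambda^{-3}$, there is a unique real number $\tau$ such that $w=t-t_*-\tau v^2$ satisfies
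$$\hat v=v\big(\Lambda^{-1}+O(|w|+|v|^2)\big),\qquad
\hat w=w\big(\Lambda^{-3}+O(|w|+|v|^2)\big)+O(|v|^4).$$
Along an orbit $(w_j,v_j)$ both coordinates decay geometrically. Therefore the limits
\begin{equation}\label{EJ}
E=\lim_{j\to\infty}\Lambda^jv_j\ne0,\qquad J=\lim_{j\to\infty}w_j/v_j^3
\end{equation}
exist for all small complex $w$ and $v\ne0$, and they are holomorphic. The function $J$ is constant along orbits.

By Lemma \ref{ray} and Proposition \ref{grow}, we obtain functions $E(u)>0$ and $J(u)$ on the unstable branch. They are real-analytic in $(u,a_0,a_1)$, and
$$E(\lambda u)=E(u)/\Lambda,\qquad J(\lambda u)=J(u).$$

\begin{definition}
The set $\ZZ$ consists of the pairs $(a_0,a_1)\in\HH$ for which $J(u)$ is independent of $u$.
\end{definition}

This is a closed real-analytic subset of the connected domain $\HH$. It is proper by the following theorem, which is also proved in Section \ref{S6}.

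\begin{theorem}\label{nonconst}
If $a_0>1$ and $a_1>1$, then $J(u)$ is not constant.
\end{theorem}

\section{Proof of Propositions \ref{chaos}, \ref{cont} and Corollaries \ref{sym}, \ref{integral}}\label{S4}

We use two classical theorems on area-preserving monotone twist maps of the closed annulus. By Birkhoff's theorem, rotational invariant curves are graphs, and they are uniformly Lipschitz in compact parts of the open annulus; see \cite{MF}. By Angenent's theorem \cite{A}, if the topological entropy is zero, then there is a rotational invariant curve for every rotation number strictly between those of the two boundaries. In our case these two numbers are $0$ and $1$.

\begin{proof}[Proof of Proposition \ref{chaos}]
By Angenent's theorem (a) implies (b). Suppose that (a) fails. Invariant curves with rotation numbers decreasing to $1/2$ stay away from the boundary, and so they accumulate on an invariant Lipschitz graph. Let $g$ be the lift of the circle map on this graph. It has rotation number $1/2$, and $g^2(s)\ge s+L$ for all $s$.

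Let $W$ be a primitive of $\cos\delta(s,g(s))$, and put
$$\Psi(s,s')=A(s,s')+W(s)-W(s').$$
By \eqref{law} and \eqref{action}, $d\Psi$ vanishes on the graph of $g$, so $\Psi$ is constant there. By \eqref{twist}, $\partial_s\Psi$ has the sign of $s'-g(s)$. Hence $\Psi$ attains its maximum exactly on the graph of $g$. Moreover,
$$\Psi(s,s')+\Psi(s',s+L)=2F(\ell)+{\rm const}.$$
Since $g$ has a $2$-periodic orbit, it follows that its $2$-periodic orbits are exactly the diameters. So the restrictions of $g$ to the intervals $(p_n,q_n)$ form a connection.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cont}]
(1) Write $\ell_n,\chi_n$ for the data of the chord $(s_n,s_{n+1})$. We have $\theta'(s_{n-1},s_n)=\pi-\theta(s_n,s_{n-1}+L)$, and $\theta$ increases in its second argument. On a connection $s_{n+1}>s_{n-1}+L$. Adding the two sides of \eqref{law}, we obtain the basic inequality
\begin{equation}\label{apriori}
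2\delta_n\ge\pi-\chi_{n-1}-\chi_n.
\end{equation}

Let $(s_n)$ be any limit of orbits of the given connections, and suppose that $s_m\in(p_m,q_m)$ for some $m$. We claim that all its chords are regular. The angles extend continuously to $0\le s'-s\le L$, so \eqref{law} and \eqref{apriori} hold in the limit.

Suppose that $\chi_n=\pi/2$ for some $n$. Then this chord is a diameter, and $\delta_n=\delta_{n+1}=0$. By \eqref{apriori} the same is true for the neighboring chords, and so for all chords. Thus $(s_n)$ is $(p_n)$ or $(q_n)$, which is excluded. Hence $\chi_n<\pi/2$, and \eqref{apriori} gives $\delta_n>0$ for all $n$. In particular $s_{n+1}\ne s_n$. If $\delta_n=\pi$, then $s_{n+1}=s_n+L$ and $\delta_{n+1}=\pi$. Repeating this contradicts $s_{n+2i}\le q_n+iL$. The claim follows.

Consequently, if $s_n$ lies in a compact part of $(p_n,q_n)$, the nearby chords of its orbit are regular uniformly in $j$. The differences $\Delta_n>0$ between two close orbits of one connection satisfy, by \eqref{twist} and \eqref{law},
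$$\Big(\frac{\sin\delta_{n+1}}{\sn\ell_n\cos\chi_n}+o(1)\Big)\Delta_{n+1}
+\Big(\frac{\sin\delta_{n-1}}{\sn\ell_{n-1}\cos\chi_{n-1}}+o(1)\Big)\Delta_{n-1}=O(\Delta_n).$$
Both coefficients are positive, so $\Delta_{n\pm1}\le C\Delta_n$. Thus the maps $g_n$ and their inverses are locally bi-Lipschitz, uniformly in $j$. A subsequence converges to increasing homeomorphisms whose orbits are trajectories with regular chords and with $s_{n+2}\ge s_n+L$.

It remains to exclude equality. By \eqref{action}, the quantity
$$A(s_0,s_1)+A(s_1,s_2)-\int_{s_0}^{s_2-L}\cos\delta(s,g_0(s))\,ds$$
does not depend on $s_0\in(p_0,q_0)$. Letting $s_0\to p_0$ shows that it equals $2F(D)+\beta\operatorname{Area}\Omega$. If $s_2=s_0+L$, this gives $\ell_0=D$. But no diameter ends in $(p_0,q_0)$.

(2) Let $\beta_0<\beta_*$ be an accumulation point of the set of fields which have a connection. By (1) there is a connection for $\beta_0$. For any connection with $\beta<\beta_*$, the graph of $g_0$ begins along the local unstable manifold of $(p_0,p_1)$ and ends along the local stable manifold of $(q_0,q_1)$. Since the chords are regular, its beginning determines it by continuation.

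Fix a compact interval $I$ close to $q_0$ whose interior contains a fundamental domain. For $\beta$ near $\beta_0$, a fixed number of steps carries a piece of the local unstable manifold onto a graph over $I$, analytic in $(s,\beta)$. The local stable manifold is another such graph. A connection exists if and only if these two graphs coincide, because the monotonicity and regularity conditions persist under small changes of $\beta$. They coincide for a sequence of fields tending to $\beta_0$, and hence for all nearby fields.

So the set of accumulation points is open and closed in $[0,\beta_*)$. It is non-empty by Lemma \ref{range}. The value $\beta_*$ is covered by (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{sym}]
In case (1) we have $a_0,a_1>1$ for one diameter. In case (2), the triangle inequality shows that the diameters are the chords through the center which join the farthest points. Non-degeneracy of the maximum of the distance means that $k>\beta_*$ at these points. So $a_0=a_1>1$ for every diameter.
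\end{proof}

\begin{proof}[Proof of Corollary \ref{integral}]
A $C^2$ diffeomorphism of a compact surface with positive entropy has a transverse homoclinic point, and hence a horseshoe \cite{K}. A real-analytic first integral is then constant \cite{M}.
\end{proof}

\section{\bf Proof of main Theorem \ref{main}}\label{S5}

Choose $(p_n)$ to be a diameter with $(a_0,a_1)\notin\ZZ$. Suppose that (a) or (b) fails for infinitely many weak fields. By Propositions \ref{chaos} and \ref{cont}, there is a connection for every $\beta<\beta_*$. Denote its map $g_0$ by $g^\eps$. We determine the behavior of $g^\eps$ as $\eps\to0$.

\begin{lemma}\label{passage}
There is a continuous function $\phi$ of period $\log\Lambda$ such that $J(u)=\phi(\log E(u))$. Moreover, locally uniformly in $s\in(p_0,q_0)$,
\begin{equation}\label{asym}
g^\eps(s)=G_0(s)+\eps^2G_2(s)+\eps^3\mu(s)\,\phi\big(\log\eps-\vartheta(s)\big)+o(\eps^3).
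\end{equation}
Here $G_0,G_2$ are analytic, $\mu$ is continuous, real and nowhere zero, and $\vartheta$ is continuous and strictly increasing.
\end{lemma}

\begin{proof}
1. \emph{The scale $x\sim\eps$.} Replace $x_n$ by $\eps x_n$ in \eqref{exp} and divide \eqref{law} by $\eps$. The resulting equation is analytic in $\eps$ up to $\eps=0$, where it is the limit equation. Hence, on this scale, the connection converges on compact parameter intervals to the branch $x_n(u)$.

The orbits of a connection are ordered. Therefore $x_n(u)$ is non-decreasing in $u$, and $E(u)$ is non-increasing. The function $E$ is analytic and $E(\lambda u)=E(u)/\Lambda$, so $E$ is a homeomorphism of $(0,\infty)$. This defines $\phi$.

2. \emph{The scale $\eps\ll x\ll1$.} Return to the unscaled variables and put
$$x=x_0,\qquad t=x_1/x_0,\qquad v=\eps/x_0.$$
By \eqref{exp} and the implicit function theorem, two steps of \eqref{law} have the form
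$$\hat x=xM,\qquad\hat v=v/M,\qquad\hat t=T$$
near $(0,t_*,0)$, where $M$ and $T$ are analytic in $(x,t,v^2)$. At this point $M=\Lambda$ and $\partial_tT=\Lambda^{-3}$. On the invariant plane $x=0$ we recover the map of Section \ref{S3}.

In the invariant plane $v=0$ the fixed point is a saddle. Let $t=\tau_0(x)$ be its analytic unstable curve, and let $m(x)$ be the value of $M$ on this curve. For $z=t-\tau_0(x)$ we have
$$\hat z=N(x)z+G(x)v^2+O(z^2+v^4),\qquad N(0)=\Lambda^{-3}.$$
The equation
$$\tau_2(xm(x))=m(x)^2\big(N(x)\tau_2(x)+G(x)\big)$$
has an analytic solution near $0$ by the contraction principle. Indeed, $x\mapsto xm(x)$ is expanding and $m(0)^2N(0)=\Lambda^{-1}<1$. Put $w=z-\tau_2(x)v^2$ and $r=w/v^3$. Then
\begin{equation}\label{rec}
\begin{gathered}
\hat w=w\big(N(x)+O(|w|+v^2)\big)+O(v^4),\qquad M=m(x)+O(|w|+v^2),\\
\hat r=r\big(P(x)+O(|w|+v^2)\big)+O(v),
\end{gathered}
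\end{equation}
where $P=m^3N=1+O(x)$. For $x=0$ the coordinate $w$ is the one used in \eqref{EJ}.

3. \emph{The passage.} Fix a small box $0\le x\le\eta$, $0\le v\le\eta$, $|w|\le\eta$. In this box $x$ grows geometrically, while $v$ and $|w|+v$ decay geometrically. An orbit can leave only by reaching $x>\eta$. By step 1, for small $\eps$ every orbit of the connection has a point in the box which is close to a point of the limit branch with parameter $u$ in a fixed interval $[u_0,\lambda u_0]$.

Count double steps $j$ from this point, and suppose that the orbit reaches a prescribed value $x\in(0,\eta)$ at $j=n$. Then $n\to\infty$ as $\eps\to0$. The sum of $x+|w|+v$ along the passage is bounded, so $r$ is bounded by \eqref{rec}. The part of this sum with $i\le j\le n-i$ tends to zero as $i\to\infty$, uniformly in $\eps$. For fixed $i$, the first $i$ steps approach those of the limit equation. The last $i$ steps approach the orbit $x^{(-i)},\dots,x^{(-1)},x$ of the map $x\mapsto xm(x)$. Thus \eqref{rec} and \eqref{EJ} give
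$$r_n=J(u)\prod_{i\ge1}P(x^{(-i)})+o(1).$$
The product $xv$ equals $\eps$ at every step. Evaluating it in the middle of the passage, we get in the same way
$$\eps\Lambda^n=E(u)\,\xi(x)+o(1),\qquad \xi(x)=\lim_{i\to\infty}\Lambda^ix^{(-i)}.$$
The function $\xi$ is the linearizing coordinate of $x\mapsto xm(x)$, so it is positive and increasing. It follows that $J(u)=\phi(\log\eps-\log\xi(x))+o(1)$. All these estimates are locally uniform in $x\in(0,\eta)$. Since
$$xt=x\tau_0(x)+\eps^2x^{-1}\tau_2(x)+\eps^3x^{-2}r,$$
we obtain \eqref{asym} near $p_0$, with $\vartheta=\log\xi$.

4. \emph{The rest of the interval.} By Proposition \ref{cont}, a subsequence of the connections converges to a locally bi-Lipschitz connection for $\beta_*$. Every point of it is reached from a neighborhood of $p_0$ in finitely many double steps, along regular chords. These steps are local diffeomorphisms, analytic in $\eps^2$, and they carry the limit graph to a graph by an increasing analytic change of $s$ with non-zero derivative. Such a map preserves the form \eqref{asym}. It multiplies the term of order $\eps^3$ by a non-zero factor and composes $\vartheta$ with an increasing function. The displacement of $s$ by $O(\eps^2)$ contributes only $o(\eps^3)$ to this term, because $\phi$ is uniformly continuous.
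\end{proof}

We can now finish the proof. Reflect the table in a geodesic and reverse time, so that $(s_n)$ becomes $(-s_{-n})$. This exchanges $\delta$ and $\delta'$, and turns our connections into connections of the reflected table which start at the diameter $(q_n)$. Apply Lemma \ref{passage} to them. Translating back, we obtain a second expansion of $g^\eps$ of the form \eqref{asym}. Its data are $\tilde G_0,\tilde G_2,\tilde\mu,\tilde\phi,\tilde\vartheta$, and now $\tilde\vartheta$ is strictly \emph{decreasing}.

The terms of order $1$ and $\eps^2$ in the two expansions must agree. Hence, for every $s$,
$$\mu(s)\,\phi(l-\vartheta(s))-\tilde\mu(s)\,\tilde\phi(l-\tilde\vartheta(s))\to0\qquad\text{as }l=\log\eps\to-\infty.$$
Since $(a_0,a_1)\notin\ZZ$, the function $\phi$ is not constant. So there is $\nu\ne0$ such that the mean value $\phi_\nu$ of $\phi(l)e^{-i\nu l}$ is not zero. Multiplying by $e^{-i\nu l}$ and averaging in $l$, we find
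$$\mu(s)e^{-i\nu\vartheta(s)}\phi_\nu=\tilde\mu(s)e^{-i\nu\tilde\vartheta(s)}\tilde\phi_\nu.$$
The functions $\mu$ and $\tilde\mu$ are real and non-zero. Therefore $\nu(\vartheta-\tilde\vartheta)$ is constant modulo $\pi$. This is impossible, since $\vartheta-\tilde\vartheta$ is continuous and strictly increasing.

Together with Theorem \ref{nonconst}, this proves Theorem \ref{main}. \qed

\section{Proofs of Proposition \ref{grow} and Theorem \ref{nonconst}}\label{S6}

Except in the proof of Proposition \ref{grow}, we assume in this section that
$$b_n:=a_n-1>0.$$
For a solution of the limit equation put $c_n=K_n+x_{n+1}-x_n$. Then $y_n=c_n-b_nx_n=c_{n-1}+b_nx_n$, so
\begin{equation}\label{cy}
y_n=\frac{c_{n-1}+c_n}2,\qquad x_n=\frac{c_n-c_{n-1}}{2b_n}.
\end{equation}
The identity $K_n^2=1+Q_n$ becomes
\begin{equation}\label{ceq}
\Big(1+\frac1{b_0}+\frac1{b_1}\Big)c_n^2=1+\frac{y_n^2}{b_n}+\frac{y_{n+1}^2}{b_{n+1}}.
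\end{equation}
Conversely, a complex solution of \eqref{cy} and \eqref{ceq} gives a solution of \eqref{model}, with the square roots $K_n=c_n-x_{n+1}+x_n$. The zero solution corresponds to $c_n\equiv1$.

\subsection{The past and the future}
The unstable manifold extends over a whole half-plane.

\begin{lemma}\label{past}
For $\re c>0$ there is a sequence $(c_n)_{n\le0}$ with $c_0=c$, holomorphic in $c$, which satisfies \eqref{ceq} for $n<0$ and has the following properties.
\begin{enumerate}
\item $|c_n|\le\max(1,|c|)$, and $c_n\to1$ as $n\to-\infty$.
\item For $c>0$ it is the only bounded positive solution. It satisfies $c_{n-1}=h_n(c_n)$, where $h_n=h_{n+2}$ are non-decreasing contractions of $(0,\infty)$ fixing $1$.
\item If $0<\arg c<\pi/2$, then $0<\arg c_{n-1}\le\arg c_n$ for all $n\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equation \eqref{ceq} says that $c_n$ is a weighted quadratic mean of $1$, $y_n$ and $y_{n+1}$. Regard this as a fixed point problem for $(c_n)_{n<0}$. On bounded positive sequences the corresponding operator preserves order. Since the constant $1$ has positive weight, the operator is also a contraction in the supremum norm, jointly in the sequence and in $c$. This gives (2), the relation $c_{n-1}=h_n(c_n)$ being a consequence of uniqueness. Note that $h_n(c)>1$ for $c>1$.

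For complex $c$, iterate the operator with the principal square root, starting from $c_n=1$, $n<0$. If $0\le\arg c<\pi/2$, all iterates stay in the set
$$\{\zeta:\ 0<|\zeta|\le\max(1,|c|),\ 0\le\arg\zeta\le\arg c\},$$
because this set and its image under squaring are convex. The lower quadrant is symmetric. So the iterates are holomorphic and locally bounded in the half-plane, and they converge there by Vitali's theorem.

The functions $h_n$ are not constant, so they map the open first quadrant into itself, and they do not increase the argument. The relation $c_{n-1}=h_n(c_n)$ persists by analytic continuation, which gives (3). The convergence $c_n\to1$ follows from the real case, again by Vitali's theorem.
\end{proof}

For the future we use the ratios $\sigma_n=y_n/c_{n-1}$ and $\rho_n=y_n/c_n$. They satisfy
\begin{equation}\label{ratio}
\begin{gathered}
\frac{c_n}{c_{n-1}}=2\sigma_n-1,\qquad\rho_n=\frac{\sigma_n}{2\sigma_n-1},\\
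\sigma_{n+1}^2=1+b_{n+1}\Big(\frac{1-\rho_n^2}{b_n}+1-\frac1{c_n^2}\Big).
\end{gathered}
\end{equation}
We always continue forward by the root with $\re\sigma_{n+1}>0$.

\begin{lemma}\label{future}
Suppose that $|\rho_m|\le1$ and that $\re c_n^{-2}\le1-\eta$ for all $n\ge m$, where $\eta>0$. Then $c_n\to\infty$, and $\sigma_n$ approaches a $2$-periodic sequence which does not depend on the solution. The second assumption follows from the first if $|c_m|>1$.
\end{lemma}

\begin{proof}
If $|\rho_n|\le1$, then $\re\sigma_{n+1}^2\ge1+\eta b_{n+1}$. So $\re\sigma_{n+1}\ge(1+\eta b_{n+1})^{1/2}$, which gives $|\rho_{n+1}|\le1$ and the geometric growth of $|c_n|$. This induction also proves the last assertion.

If the term $c_n^{-2}$ is omitted, the map $\sigma_n\mapsto\sigma_{n+1}$ sends the half-plane $\re\sigma>1$ into a compact subset of itself. It is therefore a uniform contraction in the hyperbolic metric. Since the omitted term tends to zero, the convergence follows.
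\end{proof}

\begin{proof}[Proof of Proposition \ref{grow}]
Call a pair in $\HH$ \emph{good} if every $x_n(u)$ extends to a growing solution. By \eqref{apriori0}, \eqref{twist0} and convexity, such an extension is unique and is given locally by the implicit function theorem.

First let $a_0,a_1>1$. For $c>1$, Lemmas \ref{past} and \ref{future} give a complete real solution with $1<c_{n-1}<c_n$. By uniqueness, $c_{n-1}=h_n(c_n)$ for all $n$. The real numbers $K_n$ satisfy $K_n^2\ge1$ and tend to $1$ as $c\to1$, so they are positive. These solutions therefore form the positive unstable branch. By \eqref{cy}, $x_n$ is an increasing function of $c_n$, and so $0<x_n<x_{n+2}$. Thus the pair is good.

The good pairs form a closed subset of $\HH$, by the bounds \eqref{apriori0}. To see that this subset is open, we first show that a growing solution has $x_{n+2}>x_n$ for all $n$. Put $\tilde x_n=x_{n+2}$ and suppose that $\tilde x_n=x_n$ for some $n$. By \eqref{twist0} and convexity,
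$$y_n^+(x_n,\tilde x_{n+1})\ge y_n^+(x_n,x_{n+1})=y^-_{n-1}(x_{n-1},x_n)\ge y^-_{n-1}(\tilde x_{n-1},x_n).$$
The outer terms are equal, and this forces $\tilde x_{n\pm1}=x_{n\pm1}$. The solution would then be $2$-periodic, which is impossible.

Now for a good pair, a compact fundamental domain of the branch reaches any given neighborhood of the ray in finitely many steps, along which the strict inequalities persist under small changes of $(a_0,a_1)$. The ray is attracting and has $\Lambda>1$, so it also persists, and the inequalities continue to hold near it. Hence the good pairs form an open set. Since $\HH$ is connected, all pairs are good.
\end{proof}

The real solutions just constructed converge to the ray. Hence the $2$-periodic limit in Lemma \ref{future} is that of the ray. So every complex solution covered by that lemma has $(t,v)\to(t_*,0)$, and $J$ is defined for it. Moreover, $J$ is holomorphic in the initial data nearby.

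\subsection{Two estimates of arguments}
Put
$$U_n=\frac{y_n^2-c_{n-1}^2}{b_n},\qquad V_n=\frac{c_n^2-y_n^2}{b_n}.$$
Equations \eqref{cy} and \eqref{ceq} give
\begin{equation}\label{UV}
V_n=U_n\,\frac{c_{n-1}+3c_n}{3c_{n-1}+c_n},\qquad U_{n+1}=V_n+c_n^2-1.
\end{equation}

\begin{lemma}\label{angle}
If $\alpha=\arg(c_n/c_{n-1})\in[0,\pi/2]$, then
$$0\le\arg\frac{c_{n-1}+3c_n}{3c_{n-1}+c_n}\le\frac23\alpha,\qquad\im\frac{V_n}{c_n^2}\ge0.$$
\end{lemma}

\begin{proof}
Write $c_n/c_{n-1}=Re^{i\alpha}$, and let $\psi$ be the argument in question. Then
$$\tan\psi=\frac{8R\sin\alpha}{3+3R^2+10R\cos\alpha},$$
which is largest for $R=1$. In that case $\tan\frac\psi2=\frac12\tan\frac\alpha2\le\frac\alpha\pi\le\tan\frac\alpha3$. For the second inequality, note that $\rho_n=\frac12(1+c_{n-1}/c_n)$ lies in the closed fourth quadrant and that $V_n/c_n^2=(1-\rho_n^2)/b_n$.
\end{proof}

\begin{lemma}\label{cone1}
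Let $(c_n)_{n\le0}$ be the solution of Lemma \ref{past} with $0<\arg c<\pi/2$, and let $\varphi_n=\arg c_n$. Then
$$2\varphi_n\le\arg V_n\le\pi+\tfrac23\varphi_n.$$
\end{lemma}

\begin{proof}
By Lemma \ref{angle}, $V_n$ lies in the closed half-plane $2\varphi_n\le\arg\le2\varphi_n+\pi$. The number $c_n^2-1$ has argument in $(2\varphi_n,\pi)$. Hence $U_{n+1}$ is a non-zero point of the same half-plane, and
$$\arg U_{n+1}\le\max(\pi,\arg V_n).$$
By \eqref{UV} and Lemma \ref{angle}, $V_{n+1}\ne0$ and
$$\arg V_{n+1}\le\arg U_{n+1}+\tfrac23(\varphi_{n+1}-\varphi_n).$$
No multiple of $2\pi$ appears here, since all the angles involved lie in $(0,2\pi)$. Thus the numbers $\kappa_n=\arg V_n-\pi-\frac23\varphi_n$ satisfy $\kappa_{n+1}\le\max(0,\kappa_n)$. Also $\kappa_n\le\frac43\varphi_n\to0$ as $n\to-\infty$. Therefore $\kappa_n\le0$ for all $n$.
\end{proof}

\begin{lemma}\label{cone2}
Suppose that $c_0\in i[0,\infty)$, $U_1\ne0$ and $|\arg(-U_1)|\le\pi/3$. Choose the root $y_1$ with $\im y_1>0$. Then the forward solution satisfies the assumptions of Lemma \ref{future} with $m=1$.
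\end{lemma}

\begin{proof}
Put $\tilde c_n=-ic_n$, $\tilde U_n=-U_n$, $\tilde V_n=-V_n$, and now let $\varphi_n=\arg\tilde c_n$. Then $\tilde U_{n+1}=\tilde V_n+\tilde c_n^2+1$. We prove by induction that
\begin{equation}\label{ind}
|\varphi_n|\le\frac\pi4,\qquad\Big|\arg\tilde U_{n+1}-\frac23\varphi_n\Big|\le\frac\pi3,\qquad\re\frac{\tilde U_{n+1}}{\tilde c_n^2}>0.
\end{equation}
If $c_0\ne0$, this holds for $n=0$, and our choice of $y_1$ is the one with $\re\sigma_1>0$.

Assume \eqref{ind} for $n-1$. Then $\sigma_n^2=1+b_n\tilde U_n/\tilde c_{n-1}^2$ has real part greater than $1$. Hence $\re\sigma_n>1$, $|\rho_n|<1$ and $|\varphi_n-\varphi_{n-1}|<\pi/2$. By complex conjugation of the variables $\tilde c_n$ we may assume that $\varphi_n\ge\varphi_{n-1}$. Lemma \ref{angle} gives
$$\arg\tilde V_n\le\arg\tilde U_n+\tfrac23(\varphi_n-\varphi_{n-1})\le\tfrac\pi3+\tfrac23\varphi_n.$$
With this determination, $\arg\tilde V_n-2\varphi_n$ lies in $(-3\pi/2,\pi/2)$. On the other hand, $\tilde V_n/\tilde c_n^2=(1-\rho_n^2)/b_n$ has positive real part and non-negative imaginary part. Therefore $\arg\tilde V_n\ge2\varphi_n$.

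The two bounds give $\varphi_n\le\pi/4$, and we also have $\varphi_n\ge\varphi_{n-1}\ge-\pi/4$. It follows that $\tilde V_n$, $\tilde c_n^2$ and $1$ all lie in the convex sector $|\arg-\frac23\varphi_n|\le\pi/3$. So does their sum $\tilde U_{n+1}$. Finally,
$$\re\frac{\tilde U_{n+1}}{\tilde c_n^2}=\re\frac{\tilde V_n}{\tilde c_n^2}+1+\re\frac1{\tilde c_n^2}>0.$$
This proves \eqref{ind} for $n$.

If $c_0=0$, then $\rho_1=1/2$, $\tilde c_1^2=4b_1\tilde U_1$ and $\tilde V_1=3\tilde U_1$. So $|\varphi_1|\le\pi/6$ and $\arg\tilde V_1=2\varphi_1$, and the induction starts at $n=1$. In both cases $|\rho_1|<1$, and $\re c_n^{-2}\le0$ for all $n\ge1$.
\end{proof}

\subsection{Proof of Theorem \ref{nonconst}}
Suppose that $J$ equals a constant $J_0$ on the unstable branch. Then $J_0$ is real.

1. \emph{We show that $J_0=0$.} Consider the initial data $(c_0,y_0)$ supplied by Lemma \ref{past}. Let $c=c_0$ move from $2$ along the circle $|c|=2$ up to the argument $\pi/2-\eta$, and then along the radius down to $0$. On the circular arc $|\rho_0|\le1$, so Lemma \ref{future} applies.

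On the radius the data $(c_0,y_0)$ are bounded. Let $\mathcal K$ be the compact set of their limit points as $\eta\to0$. At a point of $\mathcal K$ we have $c_0\in i[0,2]$ and $c_0^2-1\le-1$. By Lemma \ref{cone1}, $V_0$ lies in the closed sector $\pi\le\arg\le4\pi/3$. Hence $U_1$ is a non-zero point of this sector, and Lemma \ref{cone2} applies. So $J$ is holomorphic in a neighborhood of $\mathcal K$, with the root $\im y_1>0$. If $\eta$ is small, this neighborhood contains the closure of the data on the radius. At the corner of the path the two choices of roots agree.

Thus $J$ continues analytically along the whole path, and it equals $J_0$ there. The bounded function $y_0$ has a real limit as $c\to0$ along the real axis, by Lemma \ref{past}(2). By Lindel\"of's theorem it has the same limit along our radius. Hence $J=J_0$ for a solution with $c_0=0$ and $y_0$ real.

For this solution $U_1=-1-y_0^2/b_0<0$, so $c_1$ is purely imaginary. By \eqref{ratio} all later $\sigma_n$ are real. So all $c_n$ and $x_n$ with $n\ge1$ are purely imaginary. Then $t$ and $w$ are real, while $v$ is purely imaginary. By \eqref{EJ}, $J_0$ is purely imaginary. Since it is also real, $J_0=0$.

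2. \emph{We show that $J_0\ne0$.} A direct computation gives
$$(y_n^-)^2dx'-(y_n^+)^2dx=d\mathcal A_n,\qquad\mathcal A_n=\tfrac23K_n^3+R_n(x,x'),$$
where $R_n$ is the odd cubic polynomial with
$$dR_n=\big(K_n^2+(a_{n+1}x'-x)^2\big)dx'-\big(K_n^2+(a_nx-x')^2\big)dx.$$
The real unstable branch is a graph over $x=x_0\in(0,\infty)$. Write $y_0=Y(x_0)$ on it, so that $y_2=Y(x_2)$. Integrating from the zero solution, where $\mathcal A_n=2/3$, we obtain
\begin{equation}\label{final}
\mathcal A_0(x_0,x_1)+\mathcal A_1(x_1,x_2)-\int_{x_0}^{x_2}Y(x)^2dx=\frac43.
\end{equation}

If $J_0=0$, then $w=o(v^3)$ along the branch. The ratios of $x_1,x_2,K_0,K_1,Y$ to $x$ are analytic in $(t,v^2)$. So each of these five quantities has the form
$$Bx+B'x^{-1}+o(x^{-2}),\qquad x\to\infty.$$
In particular $Y^2=B^2x^2+2BB'+o(x^{-1})$. It follows that the left-hand side of \eqref{final} has the form $C_3x^3+C_1x+o(1)$. Such a function cannot equal $4/3$. This contradicts step 1 and proves Theorem \ref{nonconst}. \qed

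\end{document}
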